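\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterquestion}[letterthm]{Question}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
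\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Ct}{\operatorname{Ct}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title[The range of Connes' $\chi$ invariant]{Continuous quadratic forms and \\ the range of Connes' $\chi$ invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the locally compact part of the range of Connes' invariant $\chi(M)$. Every second countable locally compact abelian group, with any continuous quadratic form, is $\chi(M)$ with its Jones form for some separable $\II_1$ factor $M$, and no other form can occur. We also realize all closed abelian subgroups of the unitary group, their quotients by discrete subgroups, and the Pontryagin dual of every abelian Polish group. Thus $\chi(M)$ can be the dual of any separable Banach space, or a connected Polish group without nontrivial unitary representations. These results follow from a formula for the $\chi$ invariant of certain twisted crossed products by non-closed subgroups of Polish groups.
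\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $M$ be a $\II_1$ factor\footnote{Factors have separable predual and locally compact groups are second countable. Banach spaces are real.}. An automorphism $\psi$ of $M$ is \emph{centrally trivial} if $\|\psi(x_k)-x_k\|_2\to 0$ for every central sequence $(x_k)$. Write $\Ct(M)$ for the group of such automorphisms. In \cite{Co75}, Connes introduced the abelian group
$$\chi(M)=\bigl(\Ct(M)\cap\overline{\Inn(M)}\bigr)/\Inn(M)$$
and used it to produce a $\II_1$ factor that is not anti-isomorphic to itself. Jones \cite{Jo80} found that this group carries more structure. If $\psi=\lim_k \Ad(u_k)$ is centrally trivial, then $\psi(u_k)u_k^*$ converges to a scalar $\kappa(\psi)$, and $\kappa:\chi(M)\to\T$ is a quadratic form. Here a \emph{quadratic form} on an abelian group $A$ is an even function $q:A\to\T$ whose polarization $\beta(a,a')=q(a+a')\overline{q(a)q(a')}$ is a bicharacter.

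Computations of $\chi(M)$ have mostly come from two sources. The first is Connes' exact sequence for crossed products by finite groups \cite{Co75,Jo80}. The second is the study of inductive limits with spectral gap, through which Popa \cite{Po10} obtained factors with $\chi(M)$ trivial or equal to $\T$. Chen, Jones and Penneys \cite{CJP21} extended $\kappa$ to a braiding on a category of bimodules and realized the Drinfeld center of every unitary fusion category; see also \cite{Ch26}. Relative versions were studied in \cite{Ka93,Io07}. The following basic problem has remained open.

\begin{letterquestion}\label{question}
Which abelian groups, with which quadratic forms, occur as $(\chi(M),\kappa)$?
\end{letterquestion}

For $\Out(M)$, Vaes has recently shown that every locally compact group occurs; see \cite{NV26} for an account and for the type $\mathrm{III}_1$ case. His result does not bear on $\chi(M)$, which is trivial whenever $\Inn(M)$ is closed. We know of no earlier example in which $\kappa$ is nontrivial on a connected subgroup of $\chi(M)$.

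Our subject is Question \ref{question} for uncountable groups, where one must take the Borel structure into account. Let $A$ be an abelian group with a Borel structure and let $q:A\to\T$ be a function. We say that $M$ \emph{realizes} $(A,q)$ if there is a group isomorphism $\phi:A\to\chi(M)$ that lifts to a Borel map $A\to\Aut(M)$ and satisfies $\kappa\circ\phi=q$. If $A$ is Polish, its topology is then an invariant of $M$ (Proposition \ref{automatic}). The first theorem answers Question \ref{question} for locally compact groups.

\begin{letterthm}\label{main lc}
Let $A$ be a locally compact abelian group and $q:A\to\T$ a function. The following are equivalent:
\begin{enumerate}
\item Some $\II_1$ factor realizes $(A,q)$.
\item Some McDuff $\II_1$ factor realizes $(A,q)$.
\item $q$ is a continuous quadratic form.
\end{enumerate}
\end{letterthm}

For instance, every quadratic space over $\R$ or $\mathbf{Q}_p$ gives rise to a factor. In the real case the signature becomes an invariant of that factor.

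\begin{lettercor}\label{signature}
There is a $\II_1$ factor $M$ such that, for all $(r,s)\neq(0,0)$, the factor $M^{\ovt r}\ovt (M^{\op})^{\ovt s}$ realizes $\R^{r+s}$ with the form
$$t\mapsto \exp\bigl(\ri(t_1^2+\dots+t_r^2-t_{r+1}^2-\dots-t_{r+s}^2)\bigr).$$
In particular, these factors are pairwise non-isomorphic.
\end{lettercor}

The proof starts from an idea of Marrakchi \cite[Section 3]{Ma25}. To construct a kernel of a compact connected abelian group $K$ with a prescribed obstruction in $H^3(K,\T)$, he writes $K=G/N$ for a covering group $G$ carrying a bicharacter $b$. He then takes a crossed product by $N$ and lets $g\in G$ act on the canonical unitaries by $u_n\mapsto b(g,n)u_n$. The obstruction is a quadratic form that can be read off from $b$.

We apply this construction to a countable subgroup $\Lambda$ that is \emph{not closed} in the ambient group $W$, with a bicharacter $\Omega$ on $W\times\Lambda$. The points of $\overline\Lambda$ then act by approximately inner automorphisms, the unitaries $u_\lambda$ with $\lambda\to0$ form central sequences, and Jones' form becomes a limit of values of $\Omega$. The difficulty is that these central sequences may create further elements of $\chi(M)$. To prevent this, we take $W$ to be an infinite product, let each coordinate act on its own tensor factor, and require the part of $\Lambda$ supported on finitely many given coordinates to be discrete. Theorem \ref{formula} then gives
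$$\chi(M)\cong\{w\in\overline\Lambda \mid w \text{ is finitely supported and } \Omega(w,\cdot)\text{ is continuous}\}/\Lambda .$$
Its proof uses spectral gap arguments in the style of Connes \cite{Co75}, Jones \cite{Jo82} and Popa \cite{Po10}.

Local compactness plays no role in this formula. Call a Polish group \emph{unitarily representable} if it is isomorphic to a closed subgroup of $\cU(\ell^2)$ with the strong topology.

\begin{letterthm}\label{main covering}
Let $G$ be a unitarily representable abelian Polish group and $b$ a continuous bicharacter on $G$. Let $N<G$ be a discrete subgroup such that $g\mapsto b(g,g)$ descends to a function $q$ on $G/N$. Then some McDuff factor realizes $(G/N,q)$.

In particular, every continuous quadratic form on a non-archimedean abelian Polish group, or on a separable $\rL^p$ space with $1\le p\le2$, is realized.
\end{letterthm}

In Theorem \ref{main covering}, the continuity condition on $\Omega(w,\cdot)$ turns out to be automatic. By making it restrictive, we reach a quite different class of groups.

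\begin{letterthm}\label{main dual}
Let $X$ be any abelian Polish group. Let $\widehat X$ be the group of its continuous characters, with the Borel structure generated by the evaluation maps. Then some McDuff factor realizes $(\widehat X,1)$.
\end{letterthm}

\begin{lettercor}\label{examples}
The group $\chi(M)$ can be any of the following:
\begin{enumerate}
\item The dual of any separable Banach space. In particular, it can be any separable reflexive Banach space.
\item A nontrivial connected Polish group with no nontrivial continuous unitary representation.
\item A standard Borel group that is not Borel isomorphic to any Polish group.
\end{enumerate}
\end{lettercor}

Beyond the locally compact case we obtain sufficient conditions only, and we do not characterize the Polish groups that occur. In particular, we do not know whether the Banach space $c_0$ does.

Section 1 collects preliminaries. The factors are constructed in Section 2 and their invariant is computed in Section 3. Sections 4 and 5 derive the results above by choosing $W$, $\Lambda$ and $\Omega$.

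\section{Preliminaries on quadratic forms and abelian Polish groups}

Abelian groups other than $\T$ are written additively. We use two standard facts about Polish groups \cite{Ke95}: Borel homomorphisms between them are continuous, and an abelian Polish group is complete for every compatible invariant metric.

\subsection{Jones' form}
We give $\Aut(M)$ the topology of pointwise $\|\cdot\|_2$-convergence. Let $\psi=\lim_k\Ad(u_k)$ be centrally trivial. As $k,l\to\infty$, the unitaries $u_l^*u_k$ are asymptotically central, so
$$\|\psi(u_k)u_k^*-\psi(u_l)u_l^*\|_2=\|\psi(u_l^*u_k)-u_l^*u_k\|_2\to0 .$$
Hence $\psi(u_k)u_k^*$ converges to a unitary that does not depend on the sequence $(u_k)$. This unitary implements $\psi\psi\psi^{-1}\psi^{-1}=\id$, so it is a scalar $\kappa(\psi)$. The function $\kappa$ descends to a quadratic form on $\chi(M)$. This is due to Jones \cite{Jo80} for factors without nontrivial hypercentral sequences; see \cite{CJP21} for arbitrary $\II_1$ factors.

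\begin{proposition}\label{automatic}
Suppose that $M$ realizes $(A,q)$, where $A$ is a standard Borel group.
\begin{enumerate}
\item If $M$ realizes $(A',q')$ with $A'$ standard Borel, then the induced isomorphism $A\to A'$ is Borel. It is a homeomorphism if both groups are Polish.
\item If $A$ is Polish, then $q$ is a continuous quadratic form.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\sigma,\sigma'$ be the Borel lifts. The graph of the isomorphism consists of the pairs $(a,a')$ such that $\sigma(a)=\Ad(u)\circ\sigma'(a')$ for some $u\in\cU(M)$. It is analytic, so the isomorphism and its inverse are Borel.

(2) Fix a compatible metric on $\Aut(M)$ and a dense sequence in $\cU(M)$. Let $u_k(a)$ be the first term $u$ of this sequence such that $\Ad(u)$ is at distance less than $1/k$ from $\sigma(a)$. Then $q(a)=\lim_k\tau(\sigma(a)(u_k(a))u_k(a)^*)$, so the quadratic form $q$ is Borel.

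Its polarization $\beta$ is a Borel bicharacter, hence separately continuous. By Baire's theorem, $\beta$ has a point of joint continuity, and bimultiplicativity then makes it continuous everywhere. So $A\times\T$ is a Polish group for the product $(a,z)(a',z')=(a+a',zz'\beta(a,a'))$. The map $a\mapsto(a,q(a))$ is a Borel homomorphism into this group, hence continuous.
\end{proof}

\subsection{Covering bicharacters}
A quadratic form satisfies $\beta(a,a)=q(a)^2$ and $q(na)=q(a)^{n^2}$. If $\beta$ is trivial, then $q$ is a character with values in $\{\pm1\}$. Not every quadratic form is the diagonal of a bicharacter, but in the cases we need this becomes true on a covering group. The next two lemmas are the circle-valued counterpart of the covering bilinear forms of \cite[Section 1]{Ma25}.

\begin{lemma}\label{open subgroup}
Let $A$ be a separable Banach space, a locally compact abelian group or a non-archimedean abelian Polish group. Let $q$ be a continuous quadratic form on $A$. There are an open subgroup $A_0<A$ and a continuous bicharacter $b_0$ on $A_0$ such that $q(a)=b_0(a,a)$ for all $a\in A_0$.
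\end{lemma}
\begin{proof}
Suppose that $A$ is a Banach space. Then $\beta=e^{2\ri B}$ for a symmetric bilinear form $B$ that is separately continuous, hence bounded. The continuous function $a\mapsto q(a)e^{-\ri B(a,a)}$ takes values in $\{\pm1\}$, so it equals $1$. We take $b_0=e^{\ri B}$.

A locally compact $A$ has an open subgroup $\R^n\times K$ with $K$ compact. Since $\widehat K$ is discrete, the homomorphism $a\mapsto\beta(a,\cdot)|_K$ has open kernel $\R^n\times K'$ in $\R^n\times K$. On $K'$, the form $q$ is a character with values in $\{\pm1\}$; let $K''$ be its kernel. Then $q(x,k)=q(x,0)$ on $\R^n\times K''$, and the first case applies.

If $A$ is non-archimedean, choose an open subgroup $A_0$ on which $|q-1|<1/10$. For $a\in A_0$, the subgroup $\beta(a,A_0)$ of $\T$ lies within $3/10$ of $1$, so it is trivial. Hence $q=1$ on $A_0$.
\end{proof}

\begin{lemma}\label{covering}
Let $q$ be a continuous quadratic form on an abelian Polish group $A$, and let $A_0,b_0$ be as in the conclusion of Lemma \ref{open subgroup}. There are a countable discrete abelian group $F$, a continuous open surjective homomorphism $p:A_0\times F\to A$ with discrete kernel, and a continuous bicharacter $b$ on $A_0\times F$ such that $b(g,g)=q(p(g))$ for all $g$.
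\end{lemma}
\begin{proof}
Let $F$ be free abelian with basis $(f_j)_{j\in\N}$ and choose a homomorphism $\pi:F\to A$ with $A_0+\pi(F)=A$. Put $p(a,f)=a+\pi(f)$. Its kernel meets $A_0\times\{0\}$ trivially, so it is discrete. Define a bicharacter $b_1$ on $F$ by letting $b_1(f_i,f_j)$ equal $\beta(\pi(f_i),\pi(f_j))$ for $i<j$, $q(\pi(f_i))$ for $i=j$, and $1$ for $i>j$. Then $b_1(f,f)=q(\pi(f))$, and we can take
$$b\bigl((a,f),(a',f')\bigr)=b_0(a,a')\,\beta(a,\pi(f'))\,b_1(f,f').\qedhere$$
\end{proof}

\subsection{Unitarily representable groups}
This class is stable under closed subgroups and countable products. It contains all locally compact groups and all non-archimedean Polish groups, by means of regular and quasi-regular representations. It contains the separable $\rL^p$ spaces for $1\le p\le2$, because $x\mapsto e^{-\|x\|_p^p}$ is positive definite \cite{Sc38}.

\begin{definition}
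A \emph{model} of a Polish group $W$ is a triple $(P,\alpha,S)$, where $P$ is a $\II_1$ factor and:
\begin{itemize}
\item $\alpha:W\to\Aut(P)$ is a homomorphism and a homeomorphism onto its range.
\item $S\subset\cU(P)$ is a finite set of $\alpha$-invariant unitaries, and for some $C>0$,
\begin{equation}\label{gap}
\|\xi-\tau(\xi)1\|_2^2\le C\sum_{s\in S}\|s\xi-\xi s\|_2^2\qquad\text{for all }\xi\in\rL^2(P).
\end{equation}
\end{itemize}
\end{definition}

Inequality \eqref{gap} is an inequality between operators on $\rL^2(P)$, so it survives tensoring with the identity of any Hilbert space. In particular, the tensor product of models of $W$ and $W'$ is a model of $W\times W'$, with the union of the two finite sets. The opposite of a model is also a model.

\begin{lemma}
Every unitarily representable Polish group $W$ has a model.
\end{lemma}
\begin{proof}
Let $\pi$ be an orthogonal representation of $W$ on a separable real Hilbert space that is a topological embedding. The associated Gaussian algebra $B$ is generated by commuting unitaries $\omega(\xi)$ with $\omega(\xi+\eta)=\omega(\xi)\omega(\eta)$ and $\tau(\omega(\xi))=e^{-\|\xi\|^2}$. The group $W$ acts on it by $\alpha_w(\omega(\xi))=\omega(\pi(w)\xi)$. Since
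$$\|\alpha_w(\omega(\xi))-\omega(\xi)\|_2^2=2-2e^{-\|\pi(w)\xi-\xi\|^2},$$
this action is a topological embedding. Extend it to $P=B*\rL(\F_2)$ by the trivial action on $\rL(\F_2)$, and let $S$ consist of the two free generators.

The conjugation representation of $\F_2$ on $\rL^2(P)\ominus\ell^2(\F_2)$ is a multiple of the regular representation. On $\ell^2(\F_2\setminus\{e\})$ it is a sum of quasi-regular representations with cyclic stabilizers. Hence its restriction to $\rL^2(P)\ominus\C1$ is weakly contained in the regular representation. As $\F_2$ is nonamenable, \eqref{gap} follows. In particular, $P$ is a factor.
\end{proof}

\section{Twisted crossed products by non-closed subgroups}

Let $(W_i)_{i\in\N}$, where $\N=\{0,1,\dots\}$, be unitarily representable abelian Polish groups. Give $W=\prod_iW_i$ the product topology. We view $W_{\le m}=\prod_{i\le m}W_i$ and $W_{>m}=\prod_{i>m}W_i$ as subgroups of $W$, and write $w_{\le m}$ for the projection of $w$ to $W_{\le m}$. Put $W_{\fin}=\bigcup_mW_{\le m}$.

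\begin{definition}\label{datum}
A \emph{twisting datum} on $W$ consists of a countable subgroup $\Lambda<W_{\fin}$ and a bimultiplicative map $\Omega:W\times\Lambda\to\T$ with the following properties, where $\Lambda_m=\Lambda\cap W_{\le m}$.
\begin{itemize}
\item[(D1)] $\Lambda_m$ is discrete in $W_{\le m}$ for every $m$.
\item[(D2)] For $\mu\in\Lambda_m$, the character $\Omega(\cdot,\mu)$ is continuous and is trivial on $W_{>m}$.
\item[(D3)] $\Omega(\lambda,\lambda)=1$ for all $\lambda\in\Lambda$.
\end{itemize}
\end{definition}

Fix such a datum and choose models $(P_i,\alpha^i,S_i)$ of the groups $W_i$. The group $W$ acts continuously on $P=\overline{\bigotimes}_iP_i$ by $\alpha_w=\bigotimes_i\alpha^i_{w_i}$. For $I\subset\N$, let $P_I$ be the tensor product of the $P_i$ with $i\in I$; the notations $P_{\le m}$ and $P_{>m}$ are special cases.

Every alternating bicharacter on a discrete abelian group is the antisymmetrization of a $2$-cocycle \cite{Kl65}. So we can choose a normalized $c\in Z^2(\Lambda,\T)$ with $c(\lambda,\mu)\overline{c(\mu,\lambda)}=\Omega(\lambda,\mu)$. We define
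$$M=P\rtimes_{\alpha,c}\Lambda .$$
Its canonical unitaries satisfy $u_\lambda xu_\lambda^*=\alpha_\lambda(x)$ for $x\in P$, and $u_\lambda u_\mu u_\lambda^*=\Omega(\lambda,\mu)u_\mu$. We say that $M$ is \emph{attached} to the datum, whatever the choice of the models and of $c$. Following \cite[Section 3]{Ma25}, we extend $\alpha$ to a continuous action $\theta$ of $W$ on $M$ by
$$\theta_w(xu_\mu)=\Omega(w,\mu)\,\alpha_w(x)u_\mu\qquad(x\in P,\ \mu\in\Lambda).$$
Then $\theta_\lambda=\Ad(u_\lambda)$ for $\lambda\in\Lambda$.

The subalgebras $M_m=P_{\le m}\rtimes_{\alpha,c}\Lambda_m$ increase to a dense subalgebra of $M$, and $M_m$ commutes with $P_{>m}$. Each $M_m$ is $\theta$-invariant. By (D2), the restriction of $\theta_w$ to $M_m$ depends only on $w_{\le m}$.

Every $\xi\in\rL^2(M)$ has a Fourier expansion $\xi=\sum_\lambda\xi_\lambda u_\lambda$ with $\xi_\lambda\in\rL^2(P)$. For $a\in P$ and $z\in W$, we have
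\begin{equation}\label{fourier}
a\xi-\xi\theta_z(a)=\sum_{\lambda\in\Lambda}\bigl(a\xi_\lambda-\xi_\lambda\alpha_{\lambda+z}(a)\bigr)u_\lambda .
\end{equation}

\begin{lemma}\label{exact}
Let $I\subset\N$, $z\in W$ and $y\in M$. Suppose that $ay=y\theta_z(a)$ for all $a\in P_I$. Then $y_\lambda\in P_{\N\setminus I}$ for every $\lambda$. If $y_\lambda\neq0$, then $\lambda_i+z_i=0$ for all $i\in I$.
\end{lemma}
\begin{proof}
Let $i\in I$. The elements of $S_i$ are $\alpha$-invariant, so $y_\lambda$ commutes with them by \eqref{fourier}. By \eqref{gap}, we get $y_\lambda\in P_{\N\setminus\{i\}}$. This proves the first claim. For $a\in P_i$, formula \eqref{fourier} now gives $\|a-\alpha^i_{\lambda_i+z_i}(a)\|_2\,\|y_\lambda\|_2=0$. Since $\alpha^i$ is injective, the second claim follows.
\end{proof}

\begin{corollary}\label{commutants}
The following hold for every $m$.
\begin{enumerate}
\item $M$ and $M_m$ are $\II_1$ factors, $M$ is McDuff, and $P_{>m}'\cap M=M_m$.
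\item The automorphism $\theta_z$ is inner if and only if $z\in\Lambda$.
\item Let $z\in W_{\le m}$ and $v\in\cU(M_m)$ satisfy $av=v\theta_z(a)$ for all $a\in P_{\le m}$. Then $z\in\Lambda_m$ and $v\in\T u_{-z}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Everything except the McDuff property follows from Lemma \ref{exact}, with $I$ equal to $\N$, to $\{i\le m\}$ or to $\{i>m\}$. A pair of anticommuting symmetries in each $P_k$ gives two noncommuting central sequences, so $M$ is McDuff by \cite{Mc70}.
\end{proof}

We next prove an approximate form of Lemma \ref{exact}. Fix a countable $\|\cdot\|_2$-dense set $\cD_m\subset\cU(P_{\le m})$ containing $S_0\cup\dots\cup S_m$. For $z\in W$ and a neighborhood $U$ of $0$ in $W_{\le m}$, put
$$\cK_m(U,z)=\bigoplus_{\lambda\in\Lambda,\ (\lambda+z)_{\le m}\in U}\rL^2(P_{>m})u_\lambda\ \subset\ \rL^2(M).$$

\begin{lemma}\label{approximate}
Let $z_k\in W$ and let $(\xi_k)$ be a bounded sequence in $\rL^2(M)$. Suppose that $\|a\xi_k-\xi_k\theta_{z_k}(a)\|_2\to0$ for all $a\in\cD_m$.
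\begin{enumerate}
\item For every $U$, we have $\dist(\xi_k,\cK_m(U,z_k))\to0$.
\item If $z_k\in W_{\le m}$ and the $\xi_k$ are unit vectors in $\rL^2(M_m)$, there are $\lambda_k\in\Lambda_m$ such that $\lambda_k+z_k\to0$ and $\dist(\xi_k,\C u_{\lambda_k})\to0$.
\item If moreover $z_k=0$, then $\dist(\xi_k,\C1)\to0$. In particular, $M_m$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e_i$ be the orthogonal projection on $\rL^2(M)$ that applies the trace of $P_i$ to every Fourier coefficient. For $i\le m$, formulas \eqref{fourier} and \eqref{gap} give $\|\xi_k-e_i\xi_k\|_2\to0$. Hence $\eta_k=e_0\cdots e_m\xi_k$ satisfies $\|\xi_k-\eta_k\|_2\to0$, and its coefficients $\eta_{k,\lambda}$ lie in $\rL^2(P_{>m})$. For $a\in\cD_m$, we obtain
$$\sum_\lambda\|a-\alpha_{\lambda+z_k}(a)\|_2^2\,\|\eta_{k,\lambda}\|_2^2=\|a\eta_k-\eta_k\theta_{z_k}(a)\|_2^2\to0 .$$
The action of $W_{\le m}$ on $P_{\le m}$ is a topological embedding. So there are a finite set $E\subset\cD_m$ and $\delta>0$ such that $\sum_{a\in E}\|a-\alpha_w(a)\|_2^2\ge\delta$ whenever $w_{\le m}\notin U$. Therefore the sum of $\|\eta_{k,\lambda}\|_2^2$ over all $\lambda$ with $(\lambda+z_k)_{\le m}\notin U$ tends to $0$.

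(2) By (D1), we can choose $U$ with $(U-U)\cap\Lambda_m=\{0\}$. The orthogonal projection of $\xi_k$ onto $\cK_m(U,z_k)$ lies in the span of the $u_\lambda$ with $\lambda\in\Lambda_m$ and $\lambda+z_k\in U$. There is at most one such $\lambda$. By (1), there is exactly one for large $k$, say $\lambda_k$, and $\dist(\xi_k,\C u_{\lambda_k})\to0$. Applying the same argument to smaller neighborhoods shows that $\lambda_k+z_k\to0$.

(3) Here $\lambda_k\to0$, so $\lambda_k=0$ for large $k$ by (D1). Thus all central sequences of $M_m$ are trivial, which means that $\Inn(M_m)$ is closed \cite{Co74}.
\end{proof}

\section{Computing Connes' invariant}

We keep the notation of Section 2. The group $\Lambda$ carries the topology induced by $W$, and $\overline\Lambda$ is its closure in $W$.

\begin{lemma}\label{centrally trivial}
Let $w\in W_{\fin}$. Then $\theta_w$ is centrally trivial if and only if the character $\Omega(w,\cdot)$ is continuous on $\Lambda$.
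\end{lemma}
\begin{proof}
If $\lambda_k\to0$, then $\Ad(u_{\lambda_k})=\theta_{\lambda_k}\to\id$, so $(u_{\lambda_k})$ is a central sequence. We have $\theta_w(u_{\lambda_k})=\Omega(w,\lambda_k)u_{\lambda_k}$. So if $\theta_w$ is centrally trivial, then $\Omega(w,\lambda_k)\to1$.

Conversely, suppose that $\Omega(w,\cdot)$ is continuous and take $\varepsilon>0$. There are $m$ and a neighborhood $U$ of $0$ in $W_{\le m}$ such that $w\in W_{\le m}$ and $|\Omega(w,\lambda)-1|\le\varepsilon$ whenever $\lambda_{\le m}\in U$. On $\cK_m(U,0)$, the automorphism $\theta_w$ multiplies the $\lambda$-th Fourier coefficient by $\Omega(w,\lambda)$. By Lemma \ref{approximate}(1), every central sequence $(x_k)$ in the unit ball of $M$ therefore satisfies $\limsup_k\|\theta_w(x_k)-x_k\|_2\le\varepsilon$.
\end{proof}

The next lemma is a standard averaging argument; compare \cite[Lemmas 2.4 and 2.6]{Po10}.

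\begin{lemma}\label{tail}
Let $\psi\in\Ct(M)$. There are $n\in\N$ and $u\in\cU(M)$ such that $\psi=\Ad(u)$ on $P_{>n}$.
\end{lemma}
\begin{proof}
Any sequence of unitaries $v_n\in P_{>n}$ is central. Hence there is $n$ such that $\|\psi(v)-v\|_2\le1/2$ for all $v\in\cU(P_{>n})$. Let $y\in M$ be the element of least $2$-norm in the closed convex hull of the elements $\psi(v)v^*$. Then $y\ne0$ and $\psi(a)y=ya$ for all $a\in P_{>n}$. The partial isometry $v_0$ in the polar decomposition of $y$ satisfies the same relation, and $v_0^*v_0\in P_{>n}'\cap M=M_n$.

Choose a projection $p\le v_0^*v_0$ in $M_n$ whose trace is $1/r$ for some integer $r$. Then $v_0pv_0^*$ lies in $\psi(P_{>n})'\cap M=\psi(M_n)$ and has the same trace. Since $M_n$ is a $\II_1$ factor, there are partial isometries $e_1,\dots,e_r\in M_n$ and $f_1,\dots,f_r\in\psi(M_n)$ with
$$e_je_j^*=p,\qquad f_j^*f_j=v_0pv_0^*,\qquad \sum_je_j^*e_j=\sum_jf_jf_j^*=1 .$$
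The unitary $u=\sum_jf_jv_0e_j$ satisfies $\psi(a)u=ua$ for all $a\in P_{>n}$.
\end{proof}

Let $H_m<W_{\le m}$ be the closure of $\{\lambda_{\le m}\mid\lambda\in\Lambda\}$. It contains $\Lambda_m$. An element $w\in W$ lies in $\overline\Lambda$ if and only if $w_{\le m}\in H_m$ for all large $m$. The following lemma is the main step. Its first half adapts the method of \cite{Jo82}.

\begin{lemma}\label{restriction}
Let $\psi\in\overline{\Inn(M)}$ satisfy $\psi(M_m)=M_m$. There are $v\in\cU(M_m)$ and $w\in H_m$ such that $\psi=\Ad(v)\circ\theta_w$ on $M_m$.
\end{lemma}
\begin{proof}
Let $(a_j)_{j\geq 1}$ be a dense sequence in $\cU(M_m)$ that contains $\cD_m$. Let $(b_r)$ be an orthonormal basis of $\rL^2(P_{>m})$ consisting of elements of $P_{>m}$, and let $T\subset\Lambda$ be a set of representatives of $\Lambda/\Lambda_m$. We have an orthogonal decomposition
$$\rL^2(M)=\bigoplus_{\lambda\in T}\bigoplus_r\rL^2(M_m)\,b_ru_\lambda .$$
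If $x=\sum_{\lambda,r}\xi_{\lambda,r}b_ru_\lambda$ and $a\in M_m$, then
$$\|\psi(a)x-xa\|_2^2=\sum_{\lambda,r}\|\psi(a)\xi_{\lambda,r}-\xi_{\lambda,r}\theta_\lambda(a)\|_2^2 .$$
For each $k$, choose $x\in\cU(M)$ with $\sum_{j\le k}\|\psi(a_j)x-xa_j\|_2^2<1/k$. Since $\sum_{\lambda,r}\|\xi_{\lambda,r}\|_2^2=1$, some nonzero component satisfies
$$\sum_{j\le k}\|\psi(a_j)\xi_{\lambda,r}-\xi_{\lambda,r}\theta_\lambda(a_j)\|_2^2<\tfrac1k\|\xi_{\lambda,r}\|_2^2 .$$
Normalize this component and put $z_k=\lambda_{\le m}\in H_m$. We obtain unit vectors $\xi_k\in\rL^2(M_m)$ with
\begin{equation}\label{almost intertwiner}
\|\psi(a_j)\xi_k\theta_{z_k}(a_j)^*-\xi_k\|_2\to0\qquad\text{for every }j .
\end{equation}

Write $\xi_k=h_kv_k$ with $h_k=(\xi_k\xi_k^*)^{1/2}$ and $v_k\in\cU(M_m)$. By \eqref{almost intertwiner} and the Powers--St{\o}rmer inequality, $\|\psi(a_j)h_k\psi(a_j)^*-h_k\|_2\to0$ for every $j$. Apply Lemma \ref{approximate}(3) to $\psi^{-1}(h_k)$. As $h_k$ is a positive unit vector, we get $\|h_k-1\|_2\to0$. So we may replace $\xi_k$ by $v_k$ in \eqref{almost intertwiner}, and therefore
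\begin{equation}\label{limit}
\Ad(v_k)\circ\theta_{z_k}\to\psi\qquad\text{in }\Aut(M_m).
\end{equation}

We now show that $(z_k)$ converges modulo $\Lambda_m$. Put $y_{k,l}=\theta_{-z_l}(v_l^*v_k)\in\cU(M_m)$. For $a\in M_m$, we have
$$\|ay_{k,l}-y_{k,l}\theta_{z_k-z_l}(a)\|_2=\|v_l\theta_{z_l}(a)v_l^*-v_k\theta_{z_k}(a)v_k^*\|_2,$$
which tends to $0$ as $k,l\to\infty$ by \eqref{limit}. Apply Lemma \ref{approximate}(2) along arbitrary sequences of indices $k,l$ tending to infinity. It shows that $(z_k)$ is Cauchy in the abelian Polish group $W_{\le m}/\Lambda_m$. Hence there are $\mu_k\in\Lambda_m$ such that $z_k+\mu_k$ converges to some $w$, and $w\in H_m$.

On $M_m$, we have $\Ad(v_k)\circ\theta_{z_k}=\Ad(v_ku_{\mu_k}^*)\circ\theta_{z_k+\mu_k}$. So \eqref{limit} gives $\Ad(v_ku_{\mu_k}^*)\to\psi\circ\theta_{-w}$ in $\Aut(M_m)$. Since $M_m$ is full, this limit is inner.
\end{proof}

Define
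$$W^\flat=\{w\in\overline\Lambda\cap W_{\fin}\mid\Omega(w,\cdot)\text{ is continuous on }\Lambda\}.$$
This is a subgroup of $W$. It contains $\Lambda$, because (D3) gives $\Omega(\lambda,\mu)=\overline{\Omega(\mu,\lambda)}$ for $\lambda,\mu\in\Lambda$, and the right side is continuous in $\mu$ by (D2).

\begin{theorem}\label{formula}
Let $M$ be a factor attached to a twisting datum $(\Lambda,\Omega)$ on $W$.
\begin{enumerate}
\item The map $w\mapsto\theta_w$ induces a group isomorphism $W^\flat/\Lambda\to\chi(M)$.
\item If $w\in W^\flat$ and $\lambda_k\in\Lambda$ converges to $w$, then $\kappa(\theta_w)=\lim_k\Omega(w,\lambda_k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w\in W^\flat$ and $\lambda_k\to w$. Then $\theta_w=\lim_k\Ad(u_{\lambda_k})$, and $\theta_w$ is centrally trivial by Lemma \ref{centrally trivial}. Since $\theta_w(u_{\lambda_k})u_{\lambda_k}^*=\Omega(w,\lambda_k)$, item (2) follows. By Corollary \ref{commutants}(2), the map in (1) is well defined and injective.

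To prove that it is surjective, take $\psi\in\Ct(M)\cap\overline{\Inn(M)}$. By Lemma \ref{tail}, we may perturb $\psi$ by an inner automorphism so that it is the identity on $P_{>n}$ for some $n$. Then $\psi$ preserves $P_{>m}'\cap M=M_m$ for all $m\ge n$. By Lemma \ref{restriction}, we have $\psi=\Ad(v)\circ\theta_w$ on $M_n$ with $v\in\cU(M_n)$ and $w\in H_n$. As $v$ commutes with $P_{>n}$, we may replace $\psi$ by $\Ad(v^*)\circ\psi$ without losing the previous properties. Now $\psi$ and $\theta_w$ agree on $M_n$ and on $P_{>n}$, hence on $P$.

Let $m\ge n$. By Lemma \ref{restriction} again, $\psi=\Ad(v')\circ\theta_{w'}$ on $M_m$ with $v'\in\cU(M_m)$ and $w'\in H_m$. Comparing the two expressions for $\psi$ on $P_{\le m}$, we get $av'=v'\theta_{w'-w}(a)$ for all $a\in P_{\le m}$. By Corollary \ref{commutants}(3), the element $\mu=w-w'$ lies in $\Lambda_m$ and $v'\in\T u_\mu$. It follows that $\psi=\theta_{\mu+w'}=\theta_w$ on $M_m$, and that $w=\mu+w'\in H_m$.

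Since $m\ge n$ was arbitrary, $\psi=\theta_w$ and $w\in\overline\Lambda\cap W_{\fin}$. Finally, $\Omega(w,\cdot)$ is continuous by Lemma \ref{centrally trivial}, so $w\in W^\flat$.
\end{proof}

\section{Factors with prescribed Jones form}

\begin{proof}[Proof of Theorem \ref{main covering}]
Put $\tilde q(g)=b(g,g)$ and let $\tilde\beta(g,h)=b(g,h)b(h,g)$ be its polarization. Since $\tilde q$ is $N$-periodic, we have
\begin{equation}\label{radical}
\tilde q(n)=1\quad\text{and}\quad\tilde\beta(g,n)=1\qquad(n\in N,\ g\in G).
\end{equation}
Choose a countable dense subgroup $D<G$ containing $N$. Let $W_0=G$, and for $i\ge1$ let $W_i=D$ with the \emph{discrete} topology. For $w\in W_{\fin}$, put $\Sigma(w)=\sum_iw_i\in G$. Define
$$\Lambda=\{\lambda\in W_{\fin}\mid\Sigma(\lambda)\in N\},\qquad
\Omega(w,\mu)=\prod_{i\ge0}b(w_i,\mu_i)\,\tilde\beta(w_i,\mu_0+\dots+\mu_{i-1}).$$
If $\lambda\in\Lambda$, then $\lambda_0\in D$, so $\Lambda$ is countable.

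We check that this is a twisting datum. An element of $\Lambda_m$ with $\lambda_1=\dots=\lambda_m=0$ has $\lambda_0\in N$. As $N$ is discrete, (D1) holds. If $\mu\in\Lambda_m$ and $i>m$, then $\mu_i=0$ and $\mu_0+\dots+\mu_{i-1}\in N$, so the $i$-th factor of $\Omega(w,\mu)$ is $1$ by \eqref{radical}. Thus the product is finite and (D2) holds. Repeated polarization gives $\Omega(\lambda,\lambda)=\tilde q(\Sigma(\lambda))=1$, which is (D3).

The subgroup $\Lambda$ is dense in $W$, since $(d_0,\dots,d_m,-\sum_id_i,0,\dots)\in\Lambda$ for all $d_0,\dots,d_m\in D$. If $w\in W_{\le m}$, then $\Omega(w,\mu)$ is a continuous function of $\mu_{\le m}$. Therefore $W^\flat=W_{\fin}$.

Put $j(g)=(g,0,0,\dots)$ for $g\in G$. We have $w-j(\Sigma(w))\in\Lambda$ for all $w\in W_{\fin}$, and $j(g)\in\Lambda$ if and only if $g\in N$. So $j$ induces an isomorphism $G/N\to W^\flat/\Lambda$.

Let $M$ be a factor attached to the datum. It is McDuff by Corollary \ref{commutants}. By Theorem \ref{formula}, the map $g\mapsto\theta_{j(g)}$ induces an isomorphism $G/N\to\chi(M)$, and a Borel section of $G\to G/N$ provides a Borel lift. If $\lambda_k\in\Lambda$ converges to $j(g)$, then
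$$\kappa(\theta_{j(g)})=\lim_k\Omega(j(g),\lambda_k)=\lim_kb(g,(\lambda_k)_0)=b(g,g).$$
Hence $M$ realizes $(G/N,q)$.

Now let $A$ be non-archimedean, a separable $\rL^p$ space with $1\le p\le2$, or locally compact, and let $q$ be a continuous quadratic form on $A$. Lemmas \ref{open subgroup} and \ref{covering} write $(A,q)$ as $(G/N,q)$ with $G=A_0\times F$ and $N=\ker p$. The group $G$ is unitarily representable because $A$ and $F$ are. So the first part applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main lc}]
The implication $(3)\Rightarrow(2)$ was proved in the last paragraph above. The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ is Proposition \ref{automatic}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{signature}]
Let $M$ be the factor constructed above from $G=\R$, $N=\{0\}$, $D=\mathbf{Q}$ and $b(t,t')=e^{\ri tt'}$. The unitaries $(u_\lambda^*)^{\op}$ exhibit $M^{\op}$ as the crossed product of $P^{\op}$ by $\Lambda$ twisted by $\overline c$. So $M^{\op}$ is attached to the datum built from $\overline b$.

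A tensor product of attached factors is attached to the product of the data, since tensor products of models are models. Hence $M^{\ovt r}\ovt(M^{\op})^{\ovt s}$ is attached to the datum built from $G=\R^{r+s}$, $D=\mathbf{Q}^{r+s}$ and the product of $r$ copies of $b$ and $s$ copies of $\overline b$. It therefore realizes the stated form. By Proposition \ref{automatic}(1), an isomorphism between two of these factors induces a continuous, hence linear, isomorphism that preserves the forms. Sylvester's law of inertia recovers $(r,s)$.
\end{proof}

\section{Dual groups}

In Theorem \ref{main dual}, the group $X$ need not have any nontrivial unitary representation, so it cannot serve as one of the $W_i$. We replace it by a subgroup of $\ell^1$ that maps to it, an idea familiar from the study of universal abelian Polish groups \cite{GP03}. This subgroup supplies the central sequences that test continuity on $X$.

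\begin{proof}[Proof of Theorem \ref{main dual}]
By Theorem \ref{main lc}, we may assume that $X\ne\{0\}$. Choose a compatible invariant metric on $X$ and write $|x|$ for the distance from $x$ to $0$. Let $\Gamma<X$ be a countable dense subgroup and let $(x_i)_{i\ge1}$ list its nonzero elements, with repetitions allowed. Put
$$Y=\Bigl\{y=(y_i)_{i\ge1}\ \Big|\ y_i\in\Z,\ \|y\|:=\sum_i|y_i|\,|x_i|<\infty\Bigr\}.$$
The map $y\mapsto(y_i|x_i|)_i$ identifies $Y$ with a closed subgroup of $\ell^1$, so $Y$ is unitarily representable. The formula $\pi(y)=\sum_iy_ix_i$ defines a homomorphism $\pi:Y\to X$ with $|\pi(y)|\le\|y\|$.

Let $Y_0<Y$ be the subgroup of finitely supported elements. Then $\pi(Y_0)=\Gamma$, and every $x\in\Gamma$ equals $\pi(y)$ for some $y\in Y_0$ with $\|y\|=|x|$. Let $\Gamma^*$ be the compact group of all characters of $\Gamma$, and view $\widehat X$ as a subgroup of $\Gamma^*$ by restriction. For $g\in\Gamma^*$, the preceding observations show that
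\begin{equation}\label{test}
g\in\widehat X\iff y\mapsto\langle g,\pi(y)\rangle\text{ is continuous on }Y_0 .
\end{equation}
Let $K$ be the closure of $\widehat X$ in $\Gamma^*$, and let $D<\widehat X$ be a countable subgroup that is dense in $K$.

Put $W_0=K\times Y$, and for $i\ge1$ let $W_i=D\times\Z$ with the discrete topology. We write elements of $W$ as
$$w=\bigl((g_0,y),(g_1,n_1),(g_2,n_2),\dots\bigr).$$
Let $\Lambda$ be the set of $w\in W_{\fin}$ such that $\sum_{i\ge0}g_i=0$ and $y_i=n_i$ for all $i\ge1$. For such $w$ we have $g_0\in D$ and $y\in Y_0$. For $w\in W$ and $w'\in\Lambda$, with coordinates marked by primes, define
$$\Omega(w,w')=\langle g_0,\pi(y')\rangle\,\overline{\langle g_0',\pi(y)\rangle}.$$
The first pairing makes sense because $\pi(y')\in\Gamma$, and the second because $g_0'\in\widehat X$. Both are continuous in $w$ and depend only on its coordinate in $W_0$, so (D2) holds. Property (D3) is clear. An element of $\Lambda_m$ is determined by its coordinates in the discrete group $W_1\times\dots\times W_m$, which gives (D1).

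For $g\in K$, put $j(g)=((g,0),0,0,\dots)$. Choose $d_k\in D$ converging to $g$. Let $\lambda_k\in\Lambda$ have $g_0=d_k$, $g_k=-d_k$ and all other coordinates zero. Then $\lambda_k\to j(g)$, so $j(g)\in\overline\Lambda$. Moreover,
\begin{equation}\label{trivial form}
\Omega(j(g),\lambda_k)=1\qquad\text{for all }k .
\end{equation}
Conversely, let $w\in\overline\Lambda\cap W_{\fin}$. The conditions $y_i=n_i$ are closed, so they hold for $w$. Hence $w-j(\sum_ig_i)\in\Lambda$. Also, $j(g)\in\Lambda$ only for $g=0$. We have shown that
$$\overline\Lambda\cap W_{\fin}=j(K)\oplus\Lambda .$$

We claim that $j(g)\in W^\flat$ if and only if $g\in\widehat X$. We have $\Omega(j(g),w')=\langle g,\pi(y')\rangle$, which is continuous in $w'$ when $g\in\widehat X$. For the converse, take a sequence $y^{(k)}\to0$ in $Y_0$. The elements of $\Lambda$ with $y=y^{(k)}$, $n_i=y_i^{(k)}$ and all $g_i=0$ tend to $0$ in $W$. So continuity of $\Omega(j(g),\cdot)$ forces $\langle g,\pi(y^{(k)})\rangle\to1$, and $g\in\widehat X$ by \eqref{test}. This proves the claim.

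Therefore $W^\flat=j(\widehat X)\oplus\Lambda$. Let $M$ be a factor attached to the datum, which is McDuff by Corollary \ref{commutants}. By Theorem \ref{formula}, the map $g\mapsto\theta_{j(g)}$ induces an isomorphism $\widehat X\to\chi(M)$. This map is continuous for pointwise convergence on $\Gamma$, hence Borel. By \eqref{trivial form}, the Jones form is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) For a separable Banach space $E$, the map $f\mapsto e^{\ri f}$ identifies $E^*$ with $\widehat E$, so Theorem \ref{main dual} applies. The Borel structure on $E^*$ is that of the weak* topology. It agrees with the norm Borel structure when $E^*$ is separable.

(2) Banaszczyk proved that $\ell^2$ has a discrete subgroup $N$ such that $\ell^2/N$ has no nontrivial continuous unitary representation \cite[Section 6]{Ba91}. Apply Theorem \ref{main covering} with $G=\ell^2$ and $b=1$.

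(3) Take $X=\Z^\N$ in Theorem \ref{main dual}, so that $\widehat X=\bigoplus_\N\T$. Suppose that this group had a Polish group topology with the same Borel sets. One of the Borel subgroups $\T^n$ would be nonmeager, hence open by Pettis' theorem, hence of countable index. This is impossible.
\end{proof}

\begin{remark}
In case (2), every continuous action of $\chi(M)$ on a von Neumann algebra is trivial, because its standard implementation is. So the inclusion $\chi(M)\subset\Out(M)$ does not lift to a continuous action on $M$, nor on $M\ovt\mathbf{B}(\ell^2)$, although the Jones form is trivial.
\end{remark}

\end{document}
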